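# A short proof that self-embeddable sets have large tangents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Käenmäki and Rutar proved that a compact self-embeddable set $K\subset\mathbb R^d$ has tangents of positive $\dim_{\mathrm A}K$-dimensional Hausdorff measure at a dense set of points. If $K$ is uniformly self-embeddable, they obtained such tangents at a set of points of full Hausdorff dimension. We give a short proof of their theorem from the definitions. It uses no theorem on weak tangents, no density theorem and no construction of measures. A single dense $G_\delta$ set serves for both statements, and both lower bounds on the size of the tangent improve to $1$.

## 1. Introduction

### Definitions

Write $|E|$ for the diameter of $E\subset\mathbb R^d$, $\#E$ for its cardinality, and $N_r(E)$ for the least number of closed balls of radius $r$ that cover it. Throughout, $K\subset\mathbb R^d$ is non-empty and compact, $B(x,r)$ is the closed ball, and
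$$K(x,r)=K\cap B(x,r).$$

The *Assouad dimension* $\dim_{\mathrm A}K$ is the infimum of those $s\ge0$ for which there is a constant $C$ with
$$N_r\bigl(K(x,R)\bigr)\le C(R/r)^s \tag{1}$$
for all $x\in K$ and $0<r\le R<1$. The *pointwise Assouad dimension* $\dim_{\mathrm A}(K,x)$ is defined in the same way, except that $x$ is fixed and (1) is required only for sufficiently small $R$. Thus $\dim_{\mathrm A}(K,x)\le\dim_{\mathrm A}K$.

A *tangent* of $K$ at $x\in K$ is a compact set which is the limit, in the Hausdorff metric, of the sets $r_n^{-1}(K-x)\cap B(0,1)$ for some sequence $r_n\to0$. If the point $x\in K$ may depend on $n$, the limit is a *weak tangent*. The *Hausdorff content* of $E$ is
$$\mathcal H^s_\infty(E)=\inf\Bigl\{\sum_i|U_i|^s: E\subset\bigcup_iU_i,\ U_i\subset\mathbb R^d\text{ open and non-empty}\Bigr\},$$
where the covers are finite or countable. It is at most the Hausdorff measure $\mathcal H^s(E)$.

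The set $K$ is *self-embeddable* if for every $z\in K$ and $0<r\le|K|$ there are a constant $a=a(z,r)>0$ and a map $f\colon K\to K(z,r)$ with
$$ar|x-y|\le|f(x)-f(y)|\le a^{-1}r|x-y|\qquad(x,y\in K). \tag{2}$$
It is *uniformly self-embeddable* if $a$ can be chosen independently of $z$ and $r$. Attractors of finite systems of bi-Lipschitz contractions are self-embeddable, and self-conformal sets are uniformly self-embeddable. Arbitrary overlaps are allowed in both cases.

### Previous results

Every non-empty compact set $K$ has a weak tangent of positive $\dim_{\mathrm A}K$-dimensional Hausdorff measure. This goes back to Furstenberg [9]. Käenmäki, Ojala and Rossi [10] made the connection with Assouad dimension explicit, developing an argument of Bishop and Peres [2, Lemma 2.4.4]. Fraser [8] discusses the history and the positivity of the measure. For general compact sets, weak tangents cannot be replaced by tangents. For self-embeddable sets they can, by the main theorem of [11].

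**Theorem (Käenmäki–Rutar).** *Let $K$ be self-embeddable and $\alpha=\dim_{\mathrm A}K$.*

* *For all $x\in K$, $\overline{\dim}_{\mathrm B}K\le\dim_{\mathrm A}(K,x)$.*
* *The points having a tangent $F$ with $\mathcal H^\alpha_\infty(F)\ge2^{-\alpha}$ are dense in $K$, and $\{x\in K:\dim_{\mathrm A}(K,x)=\alpha\}$ has packing dimension $\dim_{\mathrm P}K$.*
* *If $K$ is uniformly self-embeddable, then for some $c>0$ the points having a tangent $F$ with $\mathcal H^\alpha_\infty(F)\ge c$ form a set of Hausdorff dimension $\dim_{\mathrm H}K=\overline{\dim}_{\mathrm B}K$.*

Their proof gives $c=(3+a^{-2})^{-\alpha}$. The equality $\dim_{\mathrm H}K=\overline{\dim}_{\mathrm B}K$ is due to Falconer [5].

### What is new

We prove the following statement.

**Theorem 1.** *Let $K\subset\mathbb R^d$ be non-empty, compact and self-embeddable, and let $\alpha=\dim_{\mathrm A}K$. Then:*

*(i) $\overline{\dim}_{\mathrm B}K\le\dim_{\mathrm A}(K,x)$ for all $x\in K$.*

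*Moreover, there is a dense $G_\delta$ subset $P$ of $K$ with the following properties.*

*(ii) Every $x\in P$ satisfies $\dim_{\mathrm A}(K,x)=\alpha$ and has a tangent $F$ with $\mathcal H^\alpha(F)\ge\mathcal H^\alpha_\infty(F)\ge1$.*

*(iii) $\dim_{\mathrm P}P=\dim_{\mathrm P}K=\overline{\dim}_{\mathrm B}K$.*

*(iv) If $K$ is uniformly self-embeddable, then $\dim_{\mathrm H}P=\dim_{\mathrm H}K=\overline{\dim}_{\mathrm B}K$.*

This contains the Käenmäki–Rutar theorem, with both $2^{-\alpha}$ and $c$ replaced by $1$. The main contribution is the proof. The only earlier proof I know is that of [11]. It has three stages, and each is replaced here by a shorter argument.

1. **Finding large pieces of $K$.** In [11], a weak tangent of content at least $1$ is obtained from four results: the Furstenberg–Käenmäki–Ojala–Rossi theorem, the existence of subsets of positive finite Hausdorff measure, a density theorem for Hausdorff content, and a lemma on iterated weak tangents. We use none of these. We maximise $\#A/|A|^s$ over the subsets $A$ of a finite set (Lemma 2).

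2. **Density and packing dimension.** In [11], these come from a nested sequence of approximate weak tangents and a separate measurability analysis of $\dim_{\mathrm A}(K,\cdot)$. Here $P$ is by definition an intersection of open sets, and Baire's theorem applies directly.

3. **Hausdorff dimension.** In [11], a Cantor set is built from three interleaved families of embeddings, and a measure on it is estimated at every scale. A second limiting argument then produces the tangents. Here we show that a cover with small total cost misses a point of the same set $P$, by choosing one nested sequence of balls greedily.

Besides elementary properties of the dimensions, we use three textbook facts:

* Baire's theorem;
* compactness, in the Hausdorff metric, of the space of non-empty compact subsets of $B(0,1)$;
* the formula (see [6, Chapter 3])
$$\dim_{\mathrm P}E=\inf\Bigl\{\sup_j\overline{\dim}_{\mathrm B}E_j:E=\bigcup_{j=1}^\infty E_j\Bigr\}\qquad(E\text{ bounded}). \tag{3}$$

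**Sources of ideas.** The use of content instead of measure, the proof of (i), and the deduction of packing dimension from category are as in [11], where the last point is credited to Bárány and Olsen. Passing to a region of higher density is the idea behind [2, Lemma 2.4.4]. Choosing a region of maximal density is also a familiar device in discretised incidence geometry; see for example [3]. The separated sub-balls in Section 4 come from Falconer's implicit method [5], as they do in [11]. The weight in Section 4 is a potential of Erdős–Selfridge type [4], as in the potential game of Fishman, Simmons and Urbański [7, Appendix C]. Badziahin, Harrap, Nesharim and Simmons [1, Section 4] use that game against a hypothetical cover to bound Hausdorff dimension. No result from these works is assumed below.

## 2. Clusters and tangents

If $\alpha=0$, take $P=K$. All the dimensions in Theorem 1 then vanish, every point has a tangent, and every non-empty set has $\mathcal H^0_\infty\ge1$.

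From now on assume $\alpha>0$. The hypotheses and conclusions are invariant under rescaling, so we also assume $|K|=1$. Note that (2) forces $a\le1$.

For a finite set $X$ with at least two points, let $\operatorname{sep}X$ be the least distance between distinct points of $X$, and put
$$D_s(X)=\#X\cdot\Bigl(\frac{\operatorname{sep}X}{|X|}\Bigr)^s .$$
A maximal subset of a bounded set $E$ with mutual distances greater than $r$ has at least $N_r(E)$ points. Apply this to $E=K(x,R)$. If (1) fails for some $C\ge1$, we get a set $X\subset K$ with $\#X>C(R/r)^s\ge1$, $\operatorname{sep}X>r$ and $|X|\le2R$. Then $D_s(X)>2^{-s}C$. Hence
$$\sup_{X\subset K}D_s(X)=\infty\qquad\text{for }0<s<\alpha. \tag{4}$$
The same observation with $E=K$ gives
$$\sup_{X\subset K}\#X\cdot(\operatorname{sep}X)^s=\infty\qquad\text{for }0<s<\overline{\dim}_{\mathrm B}K. \tag{5}$$

For $n\ge1$ let $s_n=\alpha n/(n+1)$. Call a finite set $A$ with at least two points an **$n$-cluster** if
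$$\frac{\#(A\cap U)}{\#A}\le\Bigl(\frac{|U|}{|A|}\Bigr)^{s_n}+\frac1n\qquad\text{for every bounded }U\subset\mathbb R^d. \tag{6}$$
This property is preserved by translations and dilations.

**Lemma 2.** *Every finite set $X$ with $D_{s_n}(X)\ge n$ contains an $n$-cluster.*

*Proof.* Write $s=s_n$. Among the subsets of $X$ with at least two points, let $A$ maximise $\#A/|A|^s$. Comparing $A$ with $X$ gives
$$\#A\ge\#X\cdot(|A|/|X|)^s\ge D_s(X)\ge n.$$
So (6) holds if $A\cap U$ has at most one point. Otherwise, comparing $A$ with $A\cap U$ gives
$$\frac{\#(A\cap U)}{\#A}\le\Bigl(\frac{|A\cap U|}{|A|}\Bigr)^s\le\Bigl(\frac{|U|}{|A|}\Bigr)^s. \qquad\square$$

We can now define the set in Theorem 1. Let
$$G_n=\bigl\{x\in K:\operatorname{dist}(x,A)<|A|/n\text{ for some $n$-cluster }A\subset K\text{ with }|A|\le1/n\bigr\},$$
$$P=\bigcap_{n=1}^\infty G_n .$$
Each $G_n$ is open in $K$.

**Proof of Theorem 1(ii).** Let $x\in P$, and let $A_n$ be a cluster witnessing $x\in G_n$. Put $r_n=(1+1/n)|A_n|$. Then $r_n\to0$ and $A_n\subset K(x,r_n)$. Therefore
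$$K_n=r_n^{-1}(K-x)\cap B(0,1)$$
contains an $n$-cluster of diameter $(1+1/n)^{-1}$. If bounded sets $U_1,\dots,U_m$ cover $K_n$, then summing (6) over them gives
$$1\le\sum_{i=1}^m\Bigl(\bigl(1+\tfrac1n\bigr)|U_i|\Bigr)^{s_n}+\frac mn . \tag{7}$$

Let $F$ be the limit of a subsequence of $(K_n)$, so that $F$ is a tangent at $x$. Any cover of $F$ by bounded open sets has a finite subcover $U_1,\dots,U_m$. This subcover also covers $K_n$ for all large $n$ in the subsequence. Letting $n\to\infty$ in (7) gives $\sum_i|U_i|^\alpha\ge1$. Thus $\mathcal H^\alpha_\infty(F)\ge1$.

Next fix $0<\delta<1$. Applied to a cover by balls of radius $\delta$, inequality (7) gives
$$N_{\delta r_n}\bigl(K(x,r_n)\bigr)=N_\delta(K_n)\ge\frac1{(4\delta)^{s_n}+1/n},$$
and the right side tends to $(4\delta)^{-\alpha}$. So if (1) holds at $x$ for all small $R$, then $(4\delta)^{-\alpha}\le C\delta^{-s}$ for every $\delta\in(0,1)$. This forces $s\ge\alpha$. Hence $\dim_{\mathrm A}(K,x)=\alpha$. $\square$

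## 3. Clusters in every ball

From here on, a *ball* means a set $K(z,r)$ with a specified centre $z\in K$ and a specified radius $0<r\le1$.

**Lemma 3.** *For every $n\ge1$ and every ball $B=K(z,r)$, the set $B\cap G_n$ contains a ball of radius $cr$ for some $c\in(0,1/4]$. If $K$ is uniformly self-embeddable, then $c=c_n$ can be chosen independently of $B$.*

*Proof.* Put $t=r/(2n)$, and take an embedding $f\colon K\to K(z,t)$ as in (2), with constant $a=a(z,t)$. By (4), choose a finite set $X\subset K$, depending only on $n$ and $a$, with $D_{s_n}(X)\ge na^{-2s_n}$. By (2),
$$\operatorname{sep}f(X)\ge at\operatorname{sep}X\qquad\text{and}\qquad|f(X)|\le a^{-1}t|X|.$$
Hence $D_{s_n}(f(X))\ge n$. Lemma 2 gives an $n$-cluster $A\subset f(X)\subset K(z,t)$, and
$$at\operatorname{sep}X\le|A|\le2t\le1/n .$$

Let $c=a\operatorname{sep}(X)/(4n^2)\le1/4$, and pick $y\in A$. Since $cr\le|A|/(2n)$, the ball $K(y,cr)$ lies in $G_n$. Since $t+cr\le r$, it also lies in $B$. Finally, for the given set $K$, the number $c$ depends only on $n$ and $a$. $\square$

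The cluster is selected *after* the embedding is applied. This is why the distortion $a$ does not affect the bound $\mathcal H^\alpha_\infty(F)\ge1$.

By Lemma 3, each open set $G_n$ is dense in $K$. By Baire's theorem, $P$ is a dense $G_\delta$ subset of $K$.

**Proof of Theorem 1(i) and (iii).** Every ball contains a bi-Lipschitz copy of $K$, so every ball has upper box dimension $\overline{\dim}_{\mathrm B}K$.

Suppose (1) holds at $x$ for all small $R$. Fix one such $R$ and let $r\to0$. This gives $s\ge\overline{\dim}_{\mathrm B}K(x,R)=\overline{\dim}_{\mathrm B}K$, which proves (i).

Now suppose $P=\bigcup_jE_j$. Since $K\setminus P$ is meagre in $K$, Baire's theorem shows that some $\overline{E_j}$ contains a ball. For this $j$,
$$\overline{\dim}_{\mathrm B}E_j=\overline{\dim}_{\mathrm B}\overline{E_j}=\overline{\dim}_{\mathrm B}K.$$
By (3), $\overline{\dim}_{\mathrm B}K\le\dim_{\mathrm P}P\le\dim_{\mathrm P}K\le\overline{\dim}_{\mathrm B}K$. This proves (iii). $\square$

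## 4. Full Hausdorff dimension

**Proof of Theorem 1(iv).** Let $a$ be the uniform constant in (2). Since $\dim_{\mathrm H}P\le\dim_{\mathrm H}K\le\overline{\dim}_{\mathrm B}K$, it suffices to show that $\mathcal H^s_\infty(P)>0$ whenever $0<s<\overline{\dim}_{\mathrm B}K$. Fix such an $s$. By (5), there is a finite set $Y\subset K$ such that
$$\#Y\cdot\rho^s\ge2,\qquad\text{where }\rho=\tfrac18\,a\operatorname{sep}Y\le\tfrac18 .$$

Given a ball $B=K(z,r)$, take an embedding $f\colon K\to K(z,r/2)$ as in (2). Call the balls $K(f(y),\rho r)$, $y\in Y$, the *children* of $B$. They lie in $B$. Their centres are at least $4\rho r$ apart, so a set of diameter at most $\rho r$ meets at most one child.

Suppose, for a contradiction, that $P$ is covered by non-empty open sets $U_i\subset\mathbb R^d$ with $\sum_i|U_i|^s\le\rho^s$. Define the *weight* of a ball $B$ of radius $r$ by
$$w(B)=r^{-s}\sum_{i:\,U_i\cap B\ne\varnothing}|U_i|^s,$$
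and call $B$ *light* if $w(B)\le\rho^s$. If $B$ is light, then
$$|U_i|\le\rho r\quad\text{whenever $U_i$ meets $B$.} \tag{8}$$
In that case each $U_i$ meets at most one child of $B$, so the weights of the $\#Y$ children sum to at most $\rho^{-s}w(B)$. Since $\#Y\cdot\rho^s\ge2$, we conclude that
$$\text{every light ball $B$ has a child of weight at most }w(B)/2. \tag{9}$$

We now choose light balls $B_0\supset B_1\supset\cdots$ with $B_n\subset G_n$ for $n\ge1$. Let $B_0=K$, regarded as a ball of radius $1$. It is light by assumption. Given $B_{n-1}$, apply (9) repeatedly until it yields a ball $B\subset B_{n-1}$ with $w(B)\le c_n^s\rho^s$, where $c_n$ is the constant of Lemma 3. That lemma gives a ball $B_n\subset B\cap G_n$ whose radius is $c_n$ times the radius of $B$. Then
$$w(B_n)\le c_n^{-s}w(B)\le\rho^s,$$
so $B_n$ is light.

The nested non-empty compact sets $B_n$ have a common point. It belongs to $P$, and hence to some $U_i$. This $U_i$ meets every $B_n$, and $B_n$ has radius at most $4^{-n}$. By (8), $|U_i|=0$. This is impossible for a non-empty open set. Therefore $\mathcal H^s_\infty(P)\ge\rho^s>0$. $\square$

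This completes the proof of Theorem 1.

## 5. The weak tangent theorem as a by-product

Section 2 did not use self-embeddability. It therefore also proves the theorem of Furstenberg and Käenmäki–Ojala–Rossi, in the strengthened form on which [11] relies.

**Corollary 4** ([11])**.** *Every non-empty compact set $K\subset\mathbb R^d$ has a weak tangent $F$ with $\mathcal H^\alpha_\infty(F)\ge1$, where $\alpha=\dim_{\mathrm A}K$.*

*Proof.* We may assume $\alpha>0$. Write $K$ as a finite union of compact sets of diameter at most $1/n$. Assouad dimension is finitely stable, so one of these sets has Assouad dimension $\alpha$. By (4), applied to that set, and Lemma 2, it contains an $n$-cluster $A_n$. Pick $x_n\in A_n$. The first two paragraphs of the proof of Theorem 1(ii), with $x_n$ in place of $x$, give the required $F$. $\square$
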